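\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\EF}{\mathrm{EF}}
\newcommand{\SEF}{\mathrm{SEF}}
\newcommand{\Plan}{\mathrm{Plan}}

\title{Prior-Free Auctions for Agents with Private Costs of Money}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The revenue of a prior-free auction is usually measured against that of the best envy-free outcome. For budgeted agents in symmetric downward-closed environments, a constant approximation to this benchmark has been known only when all agents share one public budget. We remove this restriction. We give a truthful auction that is a $47$-approximation when each agent has a private value, a private budget, and an arbitrary private convex cost of spending money. For a common budget we improve the known factor from $10$ to $7$. When no single agent is significant, a variant of the auction earns nearly all the revenue of the best outcome in which no agent envies any mixture of the others' outcomes. Convexity cannot be dropped: if costs are only nondecreasing, every truthful auction for $n$ agents loses a factor of $\Omega(\log n)$, even with unlimited supply.
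\end{abstract}

\section{Introduction}

A seller who has no statistical model of her buyers must learn her prices from the bids themselves. The theory of prior-free auctions asks how much revenue this costs her. The standard point of comparison is the most profitable \emph{envy-free} outcome \citep{HY11}, which is what she could earn by posting one menu to everybody with full knowledge of their preferences. Constant approximations to this benchmark are known in great generality when agents have quasi-linear utility.

Many buyers do not have quasi-linear utility. They have budgets, or they borrow at rising rates, or each further dollar displaces a more valuable use of the money. \citet{DHH13} extended the envy-free framework to budgets and obtained a $10$-approximation in symmetric downward-closed environments. Their theorem requires every agent to have the same publicly known budget. This leaves open the case in which budgets differ and the seller does not know them.

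This paper resolves that case, and allows each agent an arbitrary private convex cost of money as well. Informally, our main result is that one truthful auction earns a constant fraction of the optimal envy-free revenue for all such agents, in every symmetric downward-closed environment (Theorem~\ref{thm:main}). As usual, the benchmark discounts the single strongest agent. The constant depends neither on the number of agents nor on their costs, although the space of types is infinite-dimensional.

The difficulty is that the agents can no longer be ranked. With a common budget, an agent of higher value can stand in for an agent of lower value. An auction can therefore find a good outcome for a random sample and reproduce it on the remaining agents. With private costs, an agent may be the most eager buyer of a small quantity and the least eager buyer of a large one, and it can happen that no agent can stand in for any other. Moreover, the best menu may have many entries, all chosen after looking at the sample.

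Our analysis ranks the agents separately at every level of spending. At the margin, an agent who spends $p$ acts like a quasi-linear agent whose value has been divided by her marginal cost of money at $p$. If larger purchases carry weakly higher marginal prices, this one number certifies that she is willing to spend at least $p$. For each $p$, the agents so certified form a prefix of an order that does not depend on the menu, and a single random walk bounds the sampling error for all such menus at once. An envy-free menu need not have increasing marginal prices, since it may offer discounts that only wealthy agents can afford. We show by an ironing argument that removing the discounts costs at most a factor of $4$ (Theorem~\ref{thm:iron}).

The method gives two further guarantees. For a common budget it yields a $7$-approximation (Theorem~\ref{thm:common}). When each agent's willingness to pay is small relative to the total revenue, it earns nearly all the revenue of any outcome that is envy-free against mixtures (Theorem~\ref{thm:large}). This second benchmark equals the usual one when the budget is common, and in the same regime the auction earns nearly a quarter of the usual one for arbitrary convex costs. We do not know the best constants. We do show that the assumption on costs is needed: without convexity, no constant approximation exists (Theorem~\ref{thm:lower}).

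\subsection{Related Work}

Random sampling auctions were introduced by \citet{GHW01}, and \citet{FFHK05} analyzed them through the deviations of a random walk. \citet{HY11} proposed the envy-free benchmark for general feasibility constraints. For quasi-linear agents in downward-closed permutation environments, \citet{CGL15} give a $6.51$-approximation, which we do not improve.

The closest earlier work is that of \citet{DHH13}. We take from them the outline of our auction: draw a biased sample, try to extract the sample's optimal revenue from the other agents, bound the shortfall by a random walk, and cover it by mixing with a second-price auction. Their extraction step is a clinching auction and relies on the common budget. The new ingredients here are an extraction step that is truthful for private costs, its analysis at each level of spending, and the comparison with the envy-free benchmark.

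For private budgets, \citet{BCIMS05} and \citet{Abrams06} give random sampling auctions for identical units when agents have no limit on the quantity they can use. A single per-unit price is approximately optimal in that setting. This is no longer so in ours, as Section~\ref{sec:example} shows. \citet{BBHM08} analyze random sampling for general classes of menus, with bounds that depend on the complexity of the class. When a prior is known, \citet{CG00} study nonlinear pricing for a buyer with a private budget, and \citet{FHL20} give approximation mechanisms for several kinds of non-linear agents.

We use the utility model of \citet{BCHIL20}, together with their observation that an agent with a convex cost of money behaves like a quasi-linear agent whose value is scaled by the reciprocal of her marginal cost. They study equilibria of mechanisms built for quasi-linear agents, whereas our auctions are truthful for the non-linear agents themselves. The ironing in Section~\ref{sec:iron} adapts the technique of \citet{Myerson81}.

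\section{Model}

\paragraph{Problem Setting}
A seller faces a set $N$ of $n\ge2$ agents. An outcome gives each agent $i$ a quantity (or probability) of service $x_i\in[0,1]$ and charges her $p_i\ge0$. The vector $x$ must lie in a publicly known set $X\subseteq[0,1]^n$ that is closed, convex, downward-closed and invariant under permutations of the coordinates. We choose units so that $(1,0,\dots,0)\in X$. Examples include:
\begin{itemize}
\item \textbf{Digital goods}, where $X=[0,1]^n$.
\item \textbf{Multi-unit auctions}, where in addition $\sum_i x_i$ is at most the supply.
\item \textbf{Position auctions}, described in Section~\ref{sec:application}.
\end{itemize}
A list of quantities is \emph{feasible} if it has at most $n$ positive entries and these, padded with zeros, form a vector in $X$. We use the following standard fact about weak majorization \citep{MOA11}. Suppose $x,y\in\mathbb R^n_{\ge0}$ and, for every $k$, the $k$ largest entries of $y$ sum to at most the $k$ largest entries of $x$. Then $y$ is coordinatewise at most a convex combination of permutations of $x$. In particular, $x\in X$ implies $y\in X$.

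\paragraph{Cost of Money}
Agent $i$ has a value $v_i>0$, a budget $B_i\in(0,\infty]$, and a cost function $C_i$. On $[0,B_i]$ this function is continuous, strictly increasing and convex, with $C_i(0)=0$. Beyond $B_i$ it is infinite. All three are private. Her utility is $v_ix_i-C_i(p_i)$. Dividing by $v_i$, we write it as
\[ x_i-c_i(p_i),\qquad c_i=C_i/v_i. \]
The \emph{common-budget} case is the one in which $B_i=B$ and $C_i(p)=p$ on $[0,B]$ for all $i$.

Throughout, a prime denotes a \emph{left} derivative, and $c_i'(p)=\infty$ for $p>B_i$. Thus $c_i'$ is positive, nondecreasing and left-continuous, and $1/c_i'(p)$ is the agent's scaled value when she spends $p$. Her \emph{willingness to pay} is $w_i=\max\{p:c_i(p)\le1\}$, which is positive and finite. Let $i^*$ be an agent with the largest willingness to pay, chosen to have the largest value in the common-budget case. We write $h_1=w_{i^*}$ and $h_2=\max_{i\ne i^*}w_i$.

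\paragraph{Auctions}
An auction maps reported types and random coins to an outcome. It is \emph{truthful} if, for every realization of the coins and all reports of the others, reporting her true type maximizes an agent's utility and makes it nonnegative. In particular, no budget is ever exceeded.

\paragraph{Benchmarks}
An outcome for a set $T\subseteq N$ serves and charges only agents of $T$. It is \emph{envy-free} if each $i\in T$ weakly prefers her pair $(x_i,p_i)$ to $(0,0)$ and to $(x_j,p_j)$ for every $j\in T$. Note that nobody envies a pair she cannot afford. The outcome is \emph{strongly envy-free} if each $i\in T$ also weakly prefers her pair to every convex combination of these pairs. Let $\EF(T)$ and $\SEF(T)$ be the suprema of $\sum_ip_i$ over the two kinds of outcomes. Then $\SEF(T)\le\EF(T)$, with equality in the common-budget case because utilities are linear on affordable pairs.

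No truthful auction can compete with the revenue available from a single dominant agent \citep{GHW01}. For worst-case guarantees we therefore use
\[ \EF^{(2)}=h_2+\EF(N\setminus\{i^*\}),\qquad \SEF^{(2)}=h_2+\SEF(N\setminus\{i^*\}). \]
The benchmark of \citet{DHH13} is the optimal envy-free revenue after the highest value is lowered to the second highest. It is at most $\EF^{(2)}$, since the modified agent pays at most $h_2$ and the rest of the outcome is envy-free for $N\setminus\{i^*\}$.

\subsection{A Motivating Example: One Price Is Not Enough}
\label{sec:example}

When budgets differ, an auction must learn a nonlinear menu.

\begin{example}
Consider digital goods and $L\ge2$ classes of agents. Class $\ell$ consists of $2^{L+1-\ell}$ agents who have value $L2^\ell$ and are quasi-linear up to a budget of $2^\ell$. Give each of them the quantity $\ell/L$ for a payment of $2^\ell$. Such an agent cannot afford the pair of a higher class. Her unnormalized utility is $(\ell-1)2^\ell$, while the pair of a class $j<\ell$ would give her $j2^\ell-2^j$. So the outcome is envy-free, with revenue $L2^{L+1}$.

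Now post a single per-unit price $r$. Classes with $2^\ell<r/L$ buy nothing. At most $1+\log_2L$ classes have $r/L\le2^\ell\le r$, and each pays at most $2^{L+1}$ in total. The remaining agents pay at most $r$ each, and at most $2\cdot2^{L+1}$ together. The revenue is therefore only an $O((\log L)/L)$ fraction of the envy-free revenue.
\end{example}

\section{Plans and the Structure of Envy-Free Outcomes}

We first describe the menus that our auctions will learn, and then show that they are rich enough to approximate both benchmarks.

\subsection{Plans}

\begin{definition}
A \emph{plan} for $T\subseteq N$ consists of a concave nondecreasing function $f:[0,\infty)\to[0,\infty)$ with $f(0)=0$, and payments $p_i\ge0$ for $i\in T$, such that
\[ c_i'(p_i)\le f'(p_i)\qquad\text{whenever }p_i>0. \]
Its revenue is $\sum_ip_i$. It is \emph{$k$-feasible} if the list containing $k$ copies of $f(p_i)$ for each $i\in T$ is feasible. We write $\Plan(T)$ for the largest revenue of a $1$-feasible plan for $T$.\footnote{The maximum is attained, also for $k$-feasible plans whose payments lie in a closed set containing $0$. Payments are bounded by Claim~\ref{claim:basic}, and we may replace $f$ by $\min(f,1)$. By Helly's selection theorem, a maximizing sequence has a subsequence along which the payments converge and the functions converge pointwise, hence locally uniformly on $(0,\infty)$. At a positive limiting payment, $c_i'$ is at most the lower limit of its values along the subsequence, and $f'$ is at least the upper limit of its values. Feasibility passes to the limit because $X$ is closed and downward-closed.}
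\end{definition}

Here $f(p)$ is the quantity that a payment of $p$ buys. A plan need not be envy-free, as an agent may wish to spend more than $p_i$. She does not wish to spend less.

\begin{claim}\label{claim:basic}
Fix a plan with function $f$. Let $i\in N$ and $p>0$ satisfy $c_i'(p)\le f'(p)$. Then $c_i'(z)\le f'(z)$ for all $z\in(0,p]$, and agent $i$ weakly prefers $(f(p),p)$ to $(f(z),z)$ for all $z\in[0,p]$. Consequently, lowering payments or deleting agents in a $k$-feasible plan leaves a $k$-feasible plan, and in any such plan $p_i\le w_i$.
\end{claim}

\begin{proof}
The first statement holds because $c_i'$ is nondecreasing and $f'$ is nonincreasing. For the second, concavity and convexity give
\[ f(p)-f(z)\ge f'(p)(p-z)\ge c_i'(p)(p-z)\ge c_i(p)-c_i(z). \]
Lower payments buy smaller quantities, so they preserve feasibility. Finally, taking $z=0$ shows that $c_i(p_i)\le f(p_i)\le1$.
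\end{proof}

\begin{lemma}\label{lem:strong}
$\SEF(T)\le\Plan(T)$ for every $T\subseteq N$.
\end{lemma}

\begin{proof}
Take a strongly envy-free outcome for $T$, and let $K$ be the convex hull of its pairs and $(0,0)$. Set $f(0)=0$ and $f(z)=\max\{x:(x,p)\in K,\ p\le z\}$ for $z>0$. This function is concave and nondecreasing. If $p_i>0$, strong envy-freeness gives $f(z)-c_i(z)\le x_i-c_i(p_i)$ for all $z\le p_i$. Taking $z=p_i$ shows that $f(p_i)=x_i$. Hence $f(p_i)-f(z)\ge c_i(p_i)-c_i(z)$. Dividing by $p_i-z$ and letting $z$ increase to $p_i$ gives $f'(p_i)\ge c_i'(p_i)$. So $f$ and the original payments form a $1$-feasible plan.
\end{proof}

\subsection{Ironing an Envy-Free Outcome}
\label{sec:iron}

An outcome that is only envy-free need not lie on a concave curve. Replacing it by its concave envelope could give much larger quantities to the many agents who pay little, and so violate feasibility. We instead iron \emph{total} quantity as a function of \emph{total} revenue.

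\begin{theorem}\label{thm:iron}
$\EF(T)\le4\,\Plan(T)$ for every $T\subseteq N$.
\end{theorem}

\begin{proof}
Take an envy-free outcome with revenue $R>0$ and discard the agents who pay nothing. Let $z_1<\dots<z_m$ be the distinct payments. By envy-freeness, all agents who pay $z_\ell$ receive the same quantity $y_\ell$, and $0<y_1<\dots<y_m$. Put $z_0=y_0=0$, $\Delta z_\ell=z_\ell-z_{\ell-1}$ and $\Delta y_\ell=y_\ell-y_{\ell-1}$. Let $n_\ell$ be the number of agents who pay at least $z_\ell$.

\medskip\noindent\textbf{Step 1: ironing.}
Consider the least concave majorant of the points
\[ \Big(\sum_{j\le\ell}n_j\Delta z_j,\ \sum_{j\le\ell}n_j\Delta y_j\Big),\qquad \ell=0,\dots,m. \]
Let $\sigma_\ell$ be its slope between the abscissas of points $\ell-1$ and $\ell$. Then $\sigma_1\ge\dots\ge\sigma_m>0$. The height of the majorant above point $\ell$ is
\[ H_\ell=\sum_{j\le\ell}n_j(\sigma_j\Delta z_j-\Delta y_j)\ge0. \]
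We have $H_m=0$, and $H_\ell=0$ whenever $\sigma_\ell>\sigma_{\ell+1}$. For any numbers $a_1,\dots,a_m$, summation by parts gives
\begin{equation}\label{eq:parts}
\sum_{\ell=1}^m a_\ell\,n_\ell(\sigma_\ell\Delta z_\ell-\Delta y_\ell)=-\sum_{\ell=1}^{m-1}(a_{\ell+1}-a_\ell)H_\ell.
\end{equation}
Define $\sigma(z)=\sigma_\ell$ on $(z_{\ell-1},z_\ell]$ and $\sigma(z)=0$ for $z>z_m$. Let $g(z)=\int_0^z\sigma$, which is concave and nondecreasing.

\medskip\noindent\textbf{Step 2: the quantities $g(p_i)$ are feasible.}
Fix $k\ge1$ and take $a_\ell=\min(k,n_\ell)/n_\ell$. This sequence is nondecreasing, so \eqref{eq:parts} yields
\[ \sum_\ell\min(k,n_\ell)\,\sigma_\ell\Delta z_\ell\le\sum_\ell\min(k,n_\ell)\,\Delta y_\ell. \]
The left side is the sum of the $k$ largest numbers $g(p_i)$, and the right side is the sum of the $k$ largest numbers $x_i$. Feasibility follows by weak majorization.

\medskip\noindent\textbf{Step 3: half of the spending has marginal cost at most $2\sigma$.}
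Let $\mu$ be the measure with mass $\Delta y_\ell$ at $z_\ell$ for each $\ell$. For $a_\ell=1/\sigma_\ell$ the right side of \eqref{eq:parts} vanishes, so
\begin{equation}\label{eq:total}
\sum_i\int_{(0,p_i]}\frac{d\mu}{\sigma}=\sum_\ell\frac{n_\ell\Delta y_\ell}{\sigma_\ell}=\sum_\ell n_\ell\Delta z_\ell=R.
\end{equation}
Let $t_i$ be the largest $z\in(0,p_i]$ with $c_i'(z)\le2\sigma(z)$, or $0$ if there is none. The maximum exists because both functions are left-continuous. Take any $z\in[t_i,p_i)$, and choose $j$ with $z_j\le z<z_{j+1}$. Agent $i$ does not prefer $(y_j,z_j)$ to her own pair. Therefore
\[ \mu\big((z,p_i]\big)=x_i-y_j\ge c_i(p_i)-c_i(z_j)\ge c_i(p_i)-c_i(z)\ge2\int_z^{p_i}\sigma. \]
On $(t_i,p_i]$, the function $1/\sigma$ is a positive, nondecreasing, left-continuous step function. It is thus a nonnegative combination of indicators of intervals $(z,p_i]$ with $z\ge t_i$. Taking the same combination of the last inequality gives
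\[ \int_{(t_i,p_i]}\frac{d\mu}{\sigma}\ge2(p_i-t_i). \]
Summing over $i$ and using \eqref{eq:total}, we obtain $\sum_it_i\ge R/2$.

\medskip\noindent\textbf{Step 4: the plan.}
Let $f(z)=g(2z)$ and charge agent $i$ the amount $t_i/2$. If $t_i>0$, then
\[ c_i'(t_i/2)\le c_i'(t_i)\le2\sigma(t_i)=f'(t_i/2), \]
so this is a plan. It is $1$-feasible by Step 2, because $f(t_i/2)=g(t_i)\le g(p_i)$. Its revenue is at least $R/4$.
\end{proof}

\section{Truthful Auctions and Their Revenue}

\subsection{The Ticket Auction}

Our auction has three parameters: a probability $q$, an integer $k\ge1$, and a closed set $\Gamma\subseteq[0,\infty)$ of permitted payments that contains $0$.

\begin{definition}
The \emph{ticket auction} proceeds as follows.
\begin{enumerate}
\item Put each agent in a sample $S$ independently with probability $q$. Sampled agents receive nothing and pay nothing.
\item Using their reports, find a $k$-feasible plan for $S$ with payments in $\Gamma$ and maximum revenue. For each $i\in S$ with $p_i>0$, issue $k$ \emph{tickets}, each offering the quantity $f(p_i)$ at the price $p_i$.
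\item Visit the other agents in a fixed order. Each takes her favorite remaining ticket, or nothing, with ties resolved in favor of the higher price.
\end{enumerate}
\end{definition}

The auction is truthful, because an agent's report does not affect the set from which she chooses. Its allocation is feasible, because the full list of tickets is feasible. We call the total price of all issued tickets their \emph{face value}. The revenue is the face value minus the total price of the unsold tickets.

For $p>0$, order all $n$ agents by increasing $c_i'(p)$, breaking ties by a fixed rule that favors $i^*$. Define
\[ D(p)=\max_{P}\big(k\,|P\cap S|-|P\setminus S|\big), \]
where $P$ ranges over the prefixes of this order, including the empty one. The order does not depend on $S$. So $D(p)$ is the maximum of a random walk whose steps are $+k$ with probability $q$ and $-1$ otherwise.

\begin{lemma}\label{lem:unsold}
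If some ticket of price $p$ is unsold, then at most $D(p)$ tickets of price at least $p$ are unsold.
\end{lemma}

\begin{proof}
Let $f$ be the function of the chosen plan, and let $P=\{i\in N:c_i'(p)\le f'(p)\}$. Whatever $f$ is, the set $P$ is a prefix of the order for $p$. By Claim~\ref{claim:basic}, it contains every sampled agent whose planned payment is at least $p$. Hence at most $k|P\cap S|$ tickets have price at least $p$.

The unsold ticket was available to every agent of $P\setminus S$. By Claim~\ref{claim:basic}, each of them weakly prefers it to every cheaper ticket and to buying nothing. Each of them therefore bought a ticket of price at least $p$. The number of such tickets left is at most $k|P\cap S|-|P\setminus S|\le D(p)$.
\end{proof}

When $k=1$ and $q<1/2$, the gambler's ruin formula shows that the walk ever rises $d$ above its starting point with probability at most $\rho^d$, where $\rho=q/(1-q)$.

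To cover the loss from unsold tickets we also use a \emph{rounded second-price auction}. It rounds each $w_i$ down to an integer power of $1.01$. The agent with the highest rounded number wins, with ties broken in a fixed order, and receives the quantity $1$. She pays the least power of $1.01$ with which she would still win. Each agent thus faces a price $\theta_i$ that does not depend on her report, and wins exactly when $c_i(\theta_i)\le1$. So this auction is truthful, and its revenue $V$ satisfies $h_2\le1.01\,V$.\footnote{The rounding is needed. An agent whose willingness to pay equals her budget may strictly prefer to win at that price, and would then overstate her budget to win a tie.}

\subsection{A Common Budget}

We begin with the setting of \citet{DHH13}, in which one order serves for all prices.

\begin{theorem}\label{thm:common}
In the common-budget case there is a truthful auction with expected revenue at least $\EF^{(2)}/7$.
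\end{theorem}

\begin{proof}
Let $A$ be the expected revenue of the ticket auction with $q=0.3$, $k=1$ and $\Gamma=[0,\infty)$. Write $\Pi=\Plan(N\setminus\{i^*\})$, and condition on $i^*\notin S$, which has probability $0.7$. Restricting an optimal plan for $N\setminus\{i^*\}$ to $S$ shows that the expected face value is at least $0.3\,\Pi$. Every ticket has price at most $h_2$, by Claim~\ref{claim:basic}.

For all $p\le B$ we have $c_i'(p)=1/v_i$, so $D(p)$ is the same random variable $D$. Lemma~\ref{lem:unsold}, applied to the cheapest unsold ticket, shows that at most $D$ tickets are unsold. Agent $i^*$ comes first in the order, so the walk begins with a step down. With $\rho=3/7$, the conditional expectation of $D$ is at most $\sum_{d\ge1}\rho^{d+1}=9/28$. Since revenue is never negative,
\[ A\ge0.7\Big(0.3\,\Pi-\frac9{28}h_2\Big). \]
The two benchmarks coincide here, so Lemma~\ref{lem:strong} gives
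\[ \EF^{(2)}\le\Pi+h_2\le\frac{100}{21}A+\frac{29}{14}h_2\le4.9\,A+2.1\,V. \]
It suffices to run the ticket auction with probability $0.7$ and the rounded second-price auction otherwise.
\end{proof}

\subsection{Private Budgets and Costs}

In general the order changes with the price. We therefore confine prices to a grid that is chosen independently of the sample.

\begin{theorem}\label{thm:main}
For agents with private values, budgets and convex costs of money, there is a truthful auction whose expected revenue is at least $\EF^{(2)}/47$ and at least $\SEF^{(2)}/14$.
\end{theorem}

\begin{proof}
Draw $U$ uniformly from $[0,1]$ and let $\Gamma=\{0\}\cup\{2^{j+U}:j\in\mathbb Z\}$. Let $A$ be the expected revenue of the ticket auction with this set, $q=1/4$ and $k=1$. Rounding a fixed positive number down to $\Gamma$ multiplies it in expectation by
\[ \beta=\int_0^12^{-u}\,du=\frac1{2\ln2}. \]

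Again write $\Pi=\Plan(N\setminus\{i^*\})$ and condition on $i^*\notin S$, which now has probability $3/4$. Take an optimal plan for $N\setminus\{i^*\}$, restrict it to $S$, and round its payments down to $\Gamma$. By Claim~\ref{claim:basic}, the result is one of the plans over which the auction optimizes. So the expected face value is at least $\beta\Pi/4$.

All tickets have price at most $h_2$. By Lemma~\ref{lem:unsold}, the unsold tickets have total price at most
\[ \sum_{p\in\Gamma\cap(0,h_2]}p\,D(p). \]
Fix $U$. Removing $i^*$ from the sample can only decrease $D(p)$, so its conditional expectation is at most $\sum_{d\ge1}3^{-d}=1/2$. The elements of $\Gamma\cap(0,h_2]$ sum to twice the largest of them, and so to $2\beta h_2$ in expectation over $U$. The expected loss is therefore at most $\beta h_2$, and
\[ A\ge\frac34\,\beta\Big(\frac\Pi4-h_2\Big). \]
Since $16/(3\beta)=(32\ln2)/3<7.4$, we get $\Pi\le7.4\,A+4h_2$. Theorem~\ref{thm:iron} and Lemma~\ref{lem:strong} now give
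\begin{align*}
\EF^{(2)}&\le4\Pi+h_2\le29.6\,A+17.17\,V\le47\,(0.63\,A+0.37\,V),\\
\SEF^{(2)}&\le\Pi+h_2\le7.4\,A+5.05\,V\le14\,(0.63\,A+0.37\,V).
\end{align*}
It suffices to run the ticket auction with probability $0.63$ and the rounded second-price auction otherwise.
\end{proof}

\subsection{Large Markets}

When no agent is significant, a small sample is enough and each sampled agent can stand for many tickets.

\begin{theorem}\label{thm:large}
For every integer $k\ge4$ there is a truthful auction with expected revenue at least
\[ \Big(1-\frac4k\Big)\max\Big\{\SEF(N),\ \frac{\EF(N)}4\Big\}-3k^3h_1. \]
\end{theorem}

\begin{proof}
Run the ticket auction with this $k$, with $q=(1-1/k)/(k+1)$, and with $\Gamma=\{0\}\cup\{(1-1/k)^j:j\in\mathbb Z\}$. By Lemma~\ref{lem:strong} and Theorem~\ref{thm:iron}, it is enough to prove the bound with $\Plan(N)$ in place of the maximum.

We first bound the face value. Take an optimal plan for $N$ and round its payments down to $\Gamma$. The rounded revenue is $R\ge(1-1/k)\Plan(N)$. Sort the agents by decreasing rounded payment, append infinitely many dummy agents who pay $0$, and cut the list into consecutive blocks of $k^3$. For the analysis, sample the dummies as well.

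From each block after the first, keep $k^2$ sampled agents, or all its sampled agents if there are fewer. The agents kept from a block generate at most $k^3$ tickets. None of these has a larger quantity than any agent of the preceding block has in the rounded plan. So the restriction of that plan to the real agents kept is $k$-feasible.

The number $Z$ of sampled agents in a block has mean $k^3q\in[(1-2/k)k^2,\,k^2]$ and standard deviation at most $k$. Hence
\[ \E\min(Z,k^2)\ge\E Z-\E|Z-\E Z|\ge(1-3/k)k^2. \]
Each agent in a block pays at least the average payment of the next block. So each block after the first contributes, in expectation, at least $1-3/k$ times the total payment of the next block. The first two blocks pay at most $2k^3h_1$ together. The expected face value is thus at least
\[ (1-3/k)(R-2k^3h_1)\ge(1-4/k)\Plan(N)-2k^3h_1. \]

We next bound the loss. By a theorem of \citet{Kingman62}, a random walk whose independent, identically distributed steps have mean $-a<0$ and variance $s^2$ has expected maximum at most $s^2/(2a)$. Our steps have mean $q(k+1)-1=-1/k$ and variance $(k+1)^2q(1-q)\le k+1$. So $\E D(p)\le k^2$ for every $p$. All tickets have prices in $\Gamma\cap(0,h_1]$, and the elements of this set sum to at most $kh_1$. By Lemma~\ref{lem:unsold}, the unsold tickets have expected total price at most $k^3h_1$.
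\end{proof}

\section{Application: Position Auctions}
\label{sec:application}

Suppose a search platform sells slots that yield $1=\alpha_1\ge\alpha_2\ge\dots\ge\alpha_n\ge0$ units of clicks per day, and may rotate advertisers among the slots. A vector of click quantities is achievable exactly when, for every $j$, its $j$ largest entries sum to at most $\alpha_1+\dots+\alpha_j$. This set satisfies our assumptions on $X$. A ticket is now a contract for a fixed number of clicks at a fixed daily price, and $c_i$ records both the advertiser's value per click and what she gives up elsewhere by spending here.

Theorem~\ref{thm:main} guarantees the platform a constant fraction of $\EF^{(2)}$ with no knowledge of values, budgets or outside opportunities. If no advertiser is willing to pay more than $\SEF(N)/k^4$, Theorem~\ref{thm:large} guarantees at least a $1-7/k$ fraction of $\SEF(N)$. Only the sampled advertisers need to describe their costs to the ticket auction. The others simply choose from a list of contracts.

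\appendix
\section{Convexity Cannot Be Dropped}

In this appendix, $c_i$ may be any nondecreasing function with $c_i(0)=0$ that is infinite beyond the budget. All other definitions are unchanged. We show that an envy-free menu can then be fitted to the agents so closely that no truthful auction competes with it.

\begin{theorem}\label{thm:lower}
Let $L\ge1$ and $n\ge2^{L+3}$ be integers. For digital goods there is a distribution over profiles of nondecreasing costs such that $\E[\EF^{(2)}]\ge nL/8$, while every truthful auction has expected revenue at most $4n$. Hence every truthful auction has approximation ratio $\Omega(\log n)$.
\end{theorem}

\begin{proof}
Let $K=2L\cdot2^n$. Choose $\gamma\in(0,1)$ with $K^2\gamma/(1-\gamma)\le1/L$, and put $\delta_\ell=\gamma^\ell$ for $\ell=0,\dots,L$. Let $J_1=(0,2]$, and let $J_\ell=(2^{\ell-1},2^\ell]$ for $2\le\ell\le L$. Cut $J_\ell$ into consecutive half-open cells $J_{\ell,1},\dots,J_{\ell,K}$ with right endpoints $p_{\ell,t}=2^{\ell-1}(1+t/K)$. Cut $[1-\delta_{\ell-1},1-\delta_\ell]$ into $K$ consecutive intervals $I_{\ell,1},\dots,I_{\ell,K}$ of equal length.

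Types are drawn independently as follows. An agent has a level $\lambda\in\{1,\dots,L\}$ with $\Pr[\lambda\ge\ell]=2^{1-\ell}$, and her budget is $2^\lambda$. Independently of $\lambda$ and of each other, she draws numbers $a_{\ell,t}$ uniformly from $I_{\ell,t}$. Her cost on the cell $J_{\ell,t}$ is $a_{\ell,t}$ whenever $\ell\le\lambda$. This cost is nondecreasing.

\paragraph{The benchmark.}
Fix all the levels. Call $t$ \emph{good} for $\ell$ if the agents whose draw $a_{\ell,t}$ lies below the midpoint of $I_{\ell,t}$ are exactly the agents of level $\ell$. Each $t$ is good independently with probability $2^{-n}$. So every $\ell$ has a good $t$ with probability at least $1-Le^{-2L}\ge1/2$.

In that event, give each agent of level $\ell$ the midpoint of $I_{\ell,t}$ at the price $p_{\ell,t}$, for one good $t$. Her utility is positive. The pairs of lower levels give her nonpositive utility, and she cannot afford those of higher levels. So the outcome is envy-free. Since $\E[2^{\lambda-1}]\ge L/2$, we have $\E[\EF(N)]\ge nL/4$. No agent pays more than $2^L\le n/8$, so $\E[\EF^{(2)}]\ge nL/8$.

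\paragraph{The revenue.}
Fix an agent, the other agents' types, and the coins of a truthful auction. The pairs that she can obtain by some report form a menu that does not depend on her type. She receives a favorite pair from it, and her utility is nonnegative. Let $y_{\ell,t}$ be the supremum of the quantities offered at prices in $J_{\ell,t}$, or $-\infty$ if there are none, and let
\[ G_\ell=\max_t\,(y_{\ell,t}-a_{\ell,t}). \]
These variables are independent of $\lambda$. Each $I_{\ell,t}$ has length $(\delta_{\ell-1}-\delta_\ell)/K$, so a union bound gives
\[ \Pr[0\le G_\ell\le\delta_\ell]\le\frac{K^2\delta_\ell}{\delta_{\ell-1}-\delta_\ell}\le\frac1L. \]

A pair priced in $J_\ell$ gives her utility at most $\delta_{\ell-1}$. She therefore pays a price in $J_\ell$ only if $\lambda\ge\ell$, $G_\ell\ge0$, and $G_j\le\delta_j$ for all $j<\ell$. Her expected payment is at most
\[ \sum_{\ell=1}^L2^\ell\cdot2^{1-\ell}\Big(\frac1L+\Pr\big[G_\ell>\delta_\ell\text{ and }G_j\le\delta_j\text{ for all }j<\ell\big]\Big)\le4, \]
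because the events in the sum are disjoint. Summing over the agents completes the proof.
\end{proof}

\end{document}
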